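# A short proof of the asymptotic formula for unlabelled cubic planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, computer-free proof of Stufler's asymptotic formula for the number of unlabelled cubic planar graphs. It combines a coefficient-wise inequality for the ordinary generating series of networks with the classical renewal theorem.

## 1. Introduction

Counting planar graphs up to isomorphism is an old problem, for which Liskovets and Walsh [8] proposed a programme in 1987. The labelled versions were solved first. Giménez and Noy [7] treated all planar graphs, and the cubic case is due to Bodirsky, Kang, Löffler and McDiarmid [3] and to Noy, Requilé and Rué [10]. For unlabelled cubic planar graphs, Bodirsky, Gröpl and Kang [2] found counting recurrences, and Stufler [14] recently determined the asymptotic number.

The obstacle is that a typical graph contains many small symmetric pieces, and these affect even the exponential growth rate. The proof in [14] tracks them through a system of equations for Walsh index series. It verifies by a computer-assisted iteration that the system is critical, analyses a multitype branching process using local large deviation theorems, and removes the root by concentration estimates for automorphisms. Stufler's later enumeration of all unlabelled planar graphs [15] also rests on Walsh index series and heavy-tailed branching processes. We know of no proof of the cubic formula other than the one in [14].

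We prove the main theorem of [14], together with its connected version, without analysing the symmetries of the small pieces.

**Theorem 1.1.** *Let $g_n$ and $c_n$ count the unlabelled cubic planar graphs and the unlabelled connected cubic planar graphs with $n$ vertices. There are constants $\kappa,\gamma,\rho>0$ such that, as $n\to\infty$ through even integers,*
$$g_n\sim\kappa\, n^{-7/2}\rho^{-n},\qquad c_n\sim\gamma\, n^{-7/2}\rho^{-n}.$$

The constants are expressed through the generating series $\mathcal D$ of networks, defined in Section 3. If $r$ is the positive solution of $r(1+\mathcal D(r))^3=27/256$ and $\mu=1+3r\mathcal D'(r)/(1+\mathcal D(r))$, then
$$\rho=\sqrt r,\qquad \gamma=\frac{\sqrt3}{24\sqrt\pi}\,\mu^{5/2},\qquad \kappa=\gamma\sum_{n\ge0}g_n\rho^n .$$
We do not repeat the separate computation of decimal approximations in [14], or its limit laws for component sizes.

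The proof has three steps.

1. We replace the exact equations for networks by an *inequality* that ignores all symmetries. Its right-hand side is a contraction with room to spare, as can be checked by hand. This gives criticality and two tail bounds.
2. We count *unrooted* graphs directly. Almost all of them arise in exactly one way by inserting networks into the edges of a large asymmetric $3$-connected graph. The asymptotic number of networks is never needed, and there is no root to remove.
3. The resulting sum is a weighted renewal probability, which the renewal theorem and the law of large numbers evaluate.

Apart from textbook facts, we use Tutte's enumeration of triangulations, the asymmetry of almost all triangulations, Whitney's theorem and the renewal theorem. No result of [14] or [15] is assumed.

Several ideas come from earlier work. Our decomposition is a coarser form of the network decomposition in [3, 10]. The equation for $r$, and the idea of separating one large asymmetric component from the small symmetric ones, appear in [14]. Extracting a large core by substitution is standard for maps [1, 6]. Sums like the one in the third step are studied in weighted renewal theory [4] and in the dense regime of Gibbs partitions [13]. Truncating before taking exponential moments is a classical large deviation technique [9].

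### Organisation

Section 2 recalls the $3$-connected case. Section 3 derives the inequality for networks, and Section 4 deduces criticality and the tail bounds. Section 5 counts connected graphs and then all graphs.

### Notation

Graphs are simple, whereas multigraphs may have loops and multiple edges. The *size* $|G|$ of a cubic multigraph $G$ is half its number of vertices, so $G$ has $3|G|$ edges. All generating series are ordinary, with $z$ marking size. We write $f\preceq g$ if every coefficient of $f$ is at most the corresponding coefficient of $g$. For a random variable $Y$ and events $E,F$, we let $\mathbb E[Y;E,F]$ denote $\mathbb E[Y\mathbf 1_{E\cap F}]$. Throughout, $\tau=27/256$.

## 2. Three-connected cubic planar maps and graphs

Let $q_k$ be the number of simple triangulations of the sphere with $k+2$ vertices, rooted at an oriented edge. The triangle gives $q_1=1$. For $k\ge2$, duality shows that $q_k$ also counts the rooted $3$-connected cubic planar maps of size $k$. Tutte [16] (see also [10, Sec. 2]) proved that
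$$q_k\sim\frac{\sqrt6}{32\sqrt\pi}\,k^{-5/2}\tau^{-k},\tag{2.1}$$
and that $Q(u)=\sum_{k\ge1}q_ku^k$ equals $\theta(1-2\theta)$, where $u=\theta(1-\theta)^3$. Hence $Q'(u)=(1-\theta)^{-2}$. As $u=\tau$ corresponds to $\theta=1/4$, we have $Q(\tau)=1/8$ and $\tau Q'(\tau)=3/16$. Removing the term $k=1$ gives
$$\sum_{k\ge2}q_k\tau^k=\frac5{256},\qquad \sum_{k\ge2}kq_k\tau^k=\frac{21}{256}.\tag{2.2}$$

Let $m_k$ be the number of unlabelled $3$-connected cubic planar graphs of size $k$. Let $m_k^*$ count those that are *asymmetric*, meaning that they have no non-trivial automorphism.

Whitney's theorem [18] states that a $3$-connected planar graph has a unique embedding in the sphere up to homeomorphism. Tutte [17] and Richmond and Wormald [11] showed that, among unrooted simple triangulations with a given number of vertices, the proportion with a non-trivial automorphism (orientation-reversing ones included) tends to zero. By duality, these two results give $m_k^*\sim m_k$.

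A graph counted by $m_k$ has $6k$ oriented edges and two mirror-image embeddings. It therefore yields at most $12k$ rooted maps, with equality if it is asymmetric. Thus $12k\,m_k^*\le q_k\le12k\,m_k$, and (2.1) gives
$$m_k^*\tau^k\sim m_k\tau^k\sim\alpha k^{-7/2},\qquad \alpha=\frac{\sqrt6}{384\sqrt\pi}.\tag{2.3}$$

## 3. Network decomposition and a majorising series

### 3.1. Networks and cores

A *network* is a cubic planar multigraph $N$ with an oriented root edge $e=st$ such that $N-e$ is simple and connected. The root edge may be a loop. Networks are counted up to isomorphisms of $N-e$ that respect the ordered pair $(s,t)$, and we set
$$\mathcal D(z)=\sum_N z^{|N|}.$$
We also admit an *empty network* of size $0$, which is not counted by $\mathcal D$.

To *insert* $N$ at an oriented edge $vw$ of a cubic multigraph, delete $vw$ and $e$, and add the edges $vs$ and $tw$. Inserting the empty network changes nothing. Insertion preserves planarity, connectedness and vertex degrees.

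Let $G$ be a connected cubic planar multigraph. Call two vertices *linked* if they cannot be separated by deleting at most two edges. This is an equivalence relation. By Menger's theorem, distinct vertices are linked exactly when three edge-disjoint paths join them.

A *core* is an equivalence class with at least two vertices, and its *size* is half its cardinality. At a vertex of a core, each of the three edges begins one of three edge-disjoint paths to another vertex. So no vertex of a core is incident with a loop or a bridge.

A *branch* of $G$ is a simple connected induced subgraph $W$ such that $G-W$ is connected and is joined to $W$ by one or two edges. Its *closure* $\overline W$ is the following network.

- If there are two joining edges, add a root edge between their (possibly equal) ends in $W$. The result is planar because $G-W$ is connected. We specify the orientation when it matters.
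- If there is one joining edge, attach a new vertex to its end in $W$, and put a root loop at the new vertex.

**Lemma 3.1.** *Let $G$ be a connected cubic planar multigraph.*

1. *If $W$ is a branch, then the cores of $G$ that meet $W$ are exactly the cores of $\overline W$.*
2. *If $X$ is an equivalence class, then every component of $G-X$ is joined to $X$ by at most two edges.*
3. *If $X$ is a core, then every component $W$ of $G-X$ is joined to $X$ by exactly two edges, and $G-W$ is connected. Replacing each component and its two joining edges by a single edge gives a cubic planar multigraph $M$ on $X$. It is either a $3$-connected graph or the multigraph $\Theta$ consisting of three parallel edges.*

*Proof.* (1) No vertex of $W$ is linked to a vertex outside $W$, either in $G$ or in $\overline W$. With one joining edge, a path between two vertices of $W$ stays in $W$. With two, a path that leaves $W$ and returns uses both of them. Such an excursion can be exchanged for the root edge of $\overline W$, and conversely, since $G-W$ is connected. Hence two vertices of $W$ are linked in $G$ if and only if they are linked in $\overline W$.

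(2) Suppose that three edges join a component $W$ to $X$. In a spanning tree of $W$, some vertex $w$ has edge-disjoint, possibly trivial, paths to the ends of these three edges. So there are three edge-disjoint paths from $w$ to $X$. Deleting two edges leaves one of these paths intact and does not separate any two vertices of $X$. Thus $w\in X$, a contradiction.

(3) A single joining edge would be a bridge incident with $X$, so there are exactly two. Deleting them separates no two vertices of $X$, and the other components remain attached to $X$. Hence $G-W$ is connected.

The multigraph $M$ is planar because $G$ contains a subdivision of it. A path between vertices of $X$ that enters $W$ uses both joining edges. Thus edge-disjoint paths between vertices of $X$ give edge-disjoint paths in $M$, and $M$ is $3$-edge-connected.

If $M$ has two vertices, it is $\Theta$. Otherwise it is simple, since a loop or a multiple edge would give a cut of at most two edges. It is then $3$-connected, because vertex- and edge-connectivity agree for cubic graphs. ∎

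### 3.2. Decomposition

For an integer $K\ge1$, call a network *$K$-small* if all its cores have size at most $K$. The empty network is $K$-small. Let $\mathcal D_K$ be the generating series of non-empty $K$-small networks. For $1\le K\le\infty$, define
$$\Phi_K(z,y)=P(z,y)+\sum_{k=2}^Kq_kz^k(1+y)^{3k},\qquad P(z,y)=(1+y)\bigl(3zy+(1+z)y^2\bigr).$$

**Proposition 3.2.** *For every integer $K\ge1$,*
$$\mathcal D_K\preceq\Phi_K(z,\mathcal D_K),\qquad \mathcal D-\mathcal D_K\preceq\Phi_\infty(z,\mathcal D)-\Phi_K(z,\mathcal D_K).$$

*Proof.* We assign to each non-empty network $N$, with root edge $e=st$, a code from which it can be recovered. Whenever a choice is needed, we make it arbitrarily. In the generating series of codes, $y$ stands for a non-empty network.

*Case 1: $s$ lies in a core $X$, of size $k$.* The components of $N-X$ do not contain $e$, so they are simple. By Lemma 3.1(3) they are branches. Root the multigraph $M$ of that lemma at the edge that leaves $s$ along $e$, and choose an embedding. This gives one of $q_k$ rooted maps, the only one for $k=1$ being $\Theta$.

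Fix in advance an ordering and an orientation of the edges of each such map. The code consists of the map and a list of $3k$ networks. For each edge we record the closure of the branch it replaced, oriented along the edge, or the empty network if it replaced nothing. Inserting these networks recovers $N$ with its root.

For $k\ge2$ the codes contribute $q_kz^k(1+y)^{3k}$. For $k=1$ the networks on the two non-root edges cannot both be empty, because $N-e$ is simple. The remaining codes contribute
$$z(1+y)(2y+y^2).$$

*Case 2: the class of $s$ is $\{s\}$.* The edge $e$ is not a bridge. By Lemma 3.1(2), it is either a loop or one of exactly two edges joining $s$ to a component $W_0$ of $N-s$. For a loop, let $N_0$ be empty. Otherwise let $N_0=\overline{W_0}$, with its root edge starting at $t$.

The remaining edge $ss'$ at $s$ is a bridge, and $s'$ carries no loop. The other two edges at $s'$ lead either to one component $W_1$ of $N-\{s,s'\}$ or to two components $W_1,W_2$. These are branches different from $W_0$. Set $N_i=\overline{W_i}$.

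The code is $(N_0,N_1)$ or $(N_0,N_1,N_2)$, and it determines $N$. The size of $N$ is $1+|N_0|+|N_1|$ in the first case and $|N_0|+|N_1|+|N_2|$ in the second. These codes contribute
$$z(1+y)y+(1+y)y^2 .$$

The two displayed contributions add up to $P(z,y)$. So we have a size-preserving injection from the non-empty networks into a set of codes counted by $\Phi_\infty(z,\mathcal D)$.

By Lemma 3.1(1), the cores of $N$ are those of the recorded networks, together with $X$ in Case 1. (In Case 2 the vertices $s,s'$ lie on a bridge, hence in no core.) Thus $N$ is $K$-small if and only if all recorded networks are $K$-small and, in Case 1, $k\le K$. The codes with this property are counted by $\Phi_K(z,\mathcal D_K)$. Restricting the injection to the $K$-small networks and to their complement gives the two inequalities. ∎

## 4. Criticality and networks with small cores

### 4.1. A contraction estimate

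The following lemma contains all the numerical work.

**Lemma 4.1.** *Let $K\ge1$ be an integer. If $z\ge0$, $0\le y\le1/20$ and $z(1+y)^3\le\tau e^{1/(20K)}$, then*
$$\Phi_K(z,y)<\frac1{20},\qquad \partial_y\Phi_K(z,y)\le\frac34,\qquad z\,\partial_z\Phi_K(z,y)\le\frac18 .$$

*Proof.* Put $u=z(1+y)^3$. Since $e^{1/20}\le20/19$, we have $z\le u\le\frac{20}{19}\tau<\frac19$, and $u^k\le\frac{20}{19}\tau^k$ for $k\le K$. By (2.2),
$$\sum_{k=2}^Kq_ku^k\le\frac{20}{19}\cdot\frac5{256}<0.021,\qquad \sum_{k=2}^Kkq_ku^k\le\frac{20}{19}\cdot\frac{21}{256}<0.087 .$$
The polynomial $P$ has nonnegative coefficients, so evaluation at $(1/9,1/20)$ gives
$$\begin{aligned}
P&\le\tfrac{49}{2400}<0.021,\\
\partial_yP=3z(1+2y)+(1+z)(2y+3y^2)&\le\tfrac{35}{72}<0.487,\\
z\,\partial_zP=z(1+y)(3y+y^2)&\le\tfrac{427}{24000}<0.018 .
\end{aligned}$$
The three quantities in the statement are therefore at most $0.042$, $0.487+3\cdot0.087=0.748$ and $0.018+0.087=0.105$, respectively. ∎

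We apply this to polynomials, so that no convergence has to be assumed. A *truncation* of a series is the sum of its terms up to some degree.

**Lemma 4.2.** *Let $A$ be a truncation of $\mathcal D_K$, and put $V(z)=z(1+A(z))^3$. If $z>0$ and $V(z)\le\tau e^{1/(20K)}$, then*
$$A(z)<\frac1{20},\qquad zV'(z)\le\frac52V(z),\qquad V(z)\le\Bigl(\frac zx\Bigr)^{5/2}V(x)\quad\text{for }0<x\le z.$$

*Proof.* The coefficients of $\Phi_K(z,\mathcal D_K)$ up to a given degree depend only on those of $\mathcal D_K$ up to that degree. Hence Proposition 3.2 gives $A\preceq\Phi_K(z,A)$.

Suppose that $A(z)\ge1/20$. As $A(0)=0$, there is an $x\in(0,z]$ with $A(x)=1/20$. Since $V$ is increasing, Lemma 4.1 applies at $(x,1/20)$. It yields $A(x)\le\Phi_K(x,A(x))<1/20$, a contradiction.

So Lemma 4.1 applies at $(z,A(z))$. A coefficient-wise inequality may be differentiated, and we obtain
$$zA'(z)\le\frac18+\frac34\,zA'(z).$$
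Thus $zA'(z)\le1/2$, and $zV'(z)/V(z)\le1+3zA'(z)\le5/2$. The same bound holds throughout $(0,z]$, and integrating it gives the last claim. ∎

### 4.2. The growth constant and two tail bounds

Set
$$U(z)=z(1+\mathcal D(z))^3,\qquad U_K(z)=z(1+\mathcal D_K(z))^3 .$$

**Proposition 4.3.** *There is an $r\in(0,1)$ with $U(r)=\tau$. Moreover, $\mathcal D(r)\le1/20$, and $\mu:=rU'(r)/\tau$ satisfies $1\le\mu\le5/2$.*

*Proof.* Let $A_j$ be the truncation of $\mathcal D$ at degree $j$, and let $V_j=z(1+A_j)^3$. Networks of size at most $j$ are $j$-small, so Lemma 4.2 applies to $A_j$ with $K=j$.

Define $r_j>0$ by $V_j(r_j)=\tau$. The sequence $(r_j)$ is non-increasing, and $A_j(r_j)<1/20$ gives $(20/21)^3\tau\le r_j\le\tau$. It therefore has a limit $r\in(0,1)$. By Lemma 4.2,
$$(r/r_j)^{5/2}\tau\le V_j(r)\le\tau,\qquad A_j(r)<\tfrac1{20},\qquad V_j(r)\le rV_j'(r)\le\tfrac52V_j(r).$$
Letting $j\to\infty$ proves all claims, by monotone convergence. ∎

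**Proposition 4.4.** *Let $K\ge1$ be an integer and $\lambda=1/(50K)$. Then*
$$\mathcal D_K(re^\lambda)\le\frac1{20},\qquad U_K(re^\lambda)\le\tau e^{5\lambda/2},\tag{4.1}$$
*and*
$$\mathcal D(r)-\mathcal D_K(r)\le4\sum_{k>K}q_k\tau^k=O(K^{-3/2}).\tag{4.2}$$

*Proof.* Take $A$ and $V$ as in Lemma 4.2, and define $z>0$ by $V(z)=\tau e^{1/(20K)}=\tau e^{5\lambda/2}$. Since $V(r)\le U(r)=\tau$, we have $z>r$. The lemma gives $\tau e^{5\lambda/2}\le(z/r)^{5/2}\tau$, that is, $z\ge re^\lambda$. Hence $A(re^\lambda)<1/20$ and $V(re^\lambda)\le\tau e^{5\lambda/2}$. This holds for all truncations, which proves (4.1).

Let $\delta=\mathcal D(r)-\mathcal D_K(r)$. Lemma 4.1 gives $\partial_y\Phi_K(r,y)\le3/4$ for $0\le y\le\mathcal D(r)$. By the second inequality of Proposition 3.2,
$$\begin{aligned}
\delta&\le\bigl[\Phi_\infty(r,\mathcal D(r))-\Phi_K(r,\mathcal D(r))\bigr]+\bigl[\Phi_K(r,\mathcal D(r))-\Phi_K(r,\mathcal D_K(r))\bigr]\\
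&\le\sum_{k>K}q_k\tau^k+\frac34\,\delta .
\end{aligned}$$
Together with (2.1), this proves (4.2). ∎

## 5. Counting through the renewal theorem

### 5.1. Connected cubic planar graphs

**Lemma 5.1.** *For every integer $K\ge1$,*
$$\sum_{k>K}m_k^*\,U_K(z)^k\;\preceq\;\sum_{n\ge1}c_{2n}z^n\;\preceq\;\mathcal D_K(z)+\sum_{k>K}m_k\,U(z)^k .$$

*Proof.* Fix one representative $M$ of each isomorphism class of $3$-connected cubic planar graphs, and order and orient its edges. If $|M|=k$, then inserting a list of $3k$ possibly empty networks gives a simple connected cubic planar graph. These lists, weighted by the size of the resulting graph, are counted by $U(z)^k$. The lists of $K$-small networks are counted by $U_K(z)^k$.

For the upper bound, note that every connected cubic planar graph with a core of size $k>K$ arises in this way, by Lemma 3.1(3). Any other connected cubic planar graph becomes a $K$-small network when rooted at an edge that lies on a cycle. Non-isomorphic graphs give non-isomorphic networks.

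For the lower bound, insert $K$-small networks into an asymmetric $M$ of size $k>K$. The result contains a subdivision of $M$, so the vertices of $M$ are linked. Each inserted non-empty network forms a branch. By Lemma 3.1(1), the vertex set of $M$ is therefore a core, and it is the only core of size greater than $K$.

An isomorphism between two graphs constructed in this way must match their large cores. It thus induces an isomorphism between the two representatives. These are then equal, and the induced map is the identity by asymmetry. Since $M$ is simple, the isomorphism matches the networks inserted at each edge, with their orientations. So different choices of $M$ and of the list give non-isomorphic graphs. ∎

We use the renewal theorem of Erdős, Feller and Pollard [5] in the following form. *Let $(S_k)_{k\ge0}$ be a random walk with $S_0=0$ whose independent, identically distributed steps are positive integers with finite mean $\mu$. If the possible steps have greatest common divisor $1$, then*
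$$\mathbb P(S_k=n\text{ for some }k)\to1/\mu\qquad(n\to\infty).$$

**Theorem 5.2.** *As $n\to\infty$, we have $c_{2n}\sim\alpha\mu^{5/2}n^{-7/2}r^{-n}$.*

*Proof.* Let $\mathsf N_1,\mathsf N_2,\dots$ be independent, possibly empty networks with
$$\mathbb P(\mathsf N_i=N)=\frac{r^{|N|}}{1+\mathcal D(r)},$$
and put $S_k=k+|\mathsf N_1|+\dots+|\mathsf N_{3k}|$. The steps of this walk have probability generating series $U(rz)/\tau$. They are positive, have mean $\mu\le5/2$, and equal $1$ with positive probability.

Let $T=T_n=\min\{k:S_k\ge n\}$, and let $R$ be the event $S_T=n$. Note that $T\le n$, and that $S_k=n$ holds exactly when $R$ occurs and $T=k$. The renewal theorem and the strong law of large numbers give
$$\mathbb P(R)\to1/\mu,\qquad T/n\to1/\mu>1/3\quad\text{almost surely}.\tag{5.1}$$

Set $K=\lceil n^{19/20}\rceil$ and $\lambda=1/(50K)$, and take $n$ so large that $K\le n/3$. Let $B$ be the event that $\mathsf N_1,\dots,\mathsf N_{3n}$ are all $K$-small. For every $k\ge1$,
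$$r^n[z^n]U(z)^k=\tau^k\,\mathbb P(S_k=n),\qquad r^n[z^n]U_K(z)^k\ge\tau^k\,\mathbb P(S_k=n,\,B).$$
By (4.1) we also have $r^n[z^n]\mathcal D_K(z)\le e^{-\lambda n}$. Lemma 5.1 therefore yields
$$\mathbb E\bigl[m_T^*\tau^T;\,R,\,B,\,T>n/3\bigr]\;\le\; r^nc_{2n}\;\le\; e^{-\lambda n}+\mathbb E\bigl[m_T\tau^T;\,R,\,T>K\bigr].\tag{5.2}$$
Since $\lambda n\sim n^{1/20}/50$, the term $e^{-\lambda n}$ decays faster than every power of $n$.

*The range $K<T\le n/3$.* By (4.2) and a union bound,
$$\mathbb P(B^{\mathrm c})=O(nK^{-3/2})=o(1).$$
Put $j=\lfloor n/3\rfloor$. The event $T\le n/3$ is the event $S_j\ge n$. By Markov's inequality and (4.1),
$$\mathbb P(S_j\ge n,\,B)\le e^{-\lambda n}\,\mathbb E\bigl[e^{\lambda S_j};B\bigr]\le e^{-\lambda n}\Bigl(\frac{U_K(re^\lambda)}{\tau}\Bigr)^{j}\le e^{-\lambda n/6}.$$
Hence $\mathbb P(T\le n/3)=O(nK^{-3/2})$. For $T>K$ we have $m_T\tau^T=O(K^{-7/2})$ by (2.3). This range therefore contributes
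$$O(nK^{-5})=O(n^{-15/4})=o(n^{-7/2})$$
to the right-hand side of (5.2).

*The range $T>n/3$.* Consider
$$Y_n=n^{7/2}m_T\tau^T\,\mathbf 1_{\{T>n/3\}},\qquad Y_n^*=n^{7/2}m_T^*\tau^T\,\mathbf 1_{\{T>n/3\}} .$$
By (2.3), both are bounded by a constant independent of $n$. By (2.3) and (5.1), both converge almost surely, and hence in $L^1$, to $\alpha\mu^{7/2}$. As $\mathbb P(R)\to1/\mu$ and $\mathbb P(B)\to1$, it follows that
$$\mathbb E[Y_n;R]\to\alpha\mu^{5/2},\qquad \mathbb E[Y_n^*;R,B]\to\alpha\mu^{5/2}.$$
So both bounds in (5.2), multiplied by $n^{7/2}$, tend to $\alpha\mu^{5/2}$. ∎

This proves the connected case of Theorem 1.1, with $\rho=\sqrt r$ and
$$\gamma=2^{7/2}\alpha\mu^{5/2}=\frac{\sqrt3}{24\sqrt\pi}\,\mu^{5/2}.$$

### 5.2. Cubic planar graphs without connectivity constraints

The last step is an instance of general results on multisets [12]. We include a direct argument.

*Proof of Theorem 1.1.* An unlabelled graph is a multiset of connected ones. With $g_0=1$, this gives
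$$\mathcal G(z):=\sum_{n\ge0}g_{2n}z^n=\prod_{d\ge1}(1-z^d)^{-c_{2d}} .$$
Theorem 5.2 and $r<1$ imply that $\mathcal G(r)<\infty$. Put
$$f_n=g_{2n}r^n,\qquad b_n=r^n\sum_{d\mid n}d\,c_{2d}.$$
Logarithmic differentiation of the product gives
$$nf_n=\sum_{i=0}^{n-1}f_i\,b_{n-i}.$$

The proper divisors of $n$ contribute at most $r^{n/2}\sum_dd\,c_{2d}r^d=O(r^{n/2})$ to $b_n$. Hence
$$b_n\sim n\,c_{2n}r^n\sim\alpha\mu^{5/2}n^{-5/2}.$$
By dominated convergence, the terms with $i\le n/2$ in the sum for $nf_n$ add up to $(\mathcal G(r)+o(1))b_n$. Since $(b_n)$ is summable, we obtain
$$nf_n=(\mathcal G(r)+o(1))\,b_n+O\Bigl(\sup_{i>n/2}f_i\Bigr).\tag{5.3}$$

We know that $f_n=O(1)$. Three successive applications of (5.3) improve this to $O(n^{-1})$, $O(n^{-2})$ and $O(n^{-3})$. The last term of (5.3) is then $o(b_n)$, so $nf_n\sim\mathcal G(r)b_n$. Thus $g_{2n}\sim\mathcal G(r)\,c_{2n}$, and the theorem holds with $\kappa=\gamma\,\mathcal G(r)$. ∎
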